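# Short proofs of decay for nonlinear Dirac equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herr, Maulén and Muñoz use virial identities to obtain four decay theorems for nonlinear Dirac equations. Their first theorem, on the massless equation in one dimension, is false as printed: we show that it fails even for a homogeneous potential of degree eight. We prove it, on a larger region and with a single integrating factor, under a condition that covers every case their argument reaches and every example they list. We also give short, self-contained proofs of the other three theorems, with stronger conclusions.

## 1. Results

### 1.1. The massless equation in one dimension

Consider

$$
i(u_t+u_x)=\partial_{\bar u}W,\qquad i(v_t-v_x)=\partial_{\bar v}W. \tag{1}
$$

Call $W$ *admissible* if it is a real-valued polynomial in $u,\bar u,v,\bar v$ with $W(u,v)=W(v,u)=W(e^{i\theta}u,e^{i\theta}v)$. A *solution* is a distributional solution in $C^1(\mathbb R;L^2\times L^2)$.

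Theorem 1.1 of Herr, Maulén and Muñoz [HMM] asserts that, for admissible $W$, every solution satisfies

$$
\lim_{t\to\infty}\int_{|x|<t/\log^2t}(|u|^2+|v|^2)\,dx=0. \tag{2}
$$

Set

$$
F=2\operatorname{Im}(\bar u\,\partial_{\bar u}W).
$$

The proof of [HMM, Lemma 3.3] uses that $u\,\overline{\partial_{\bar u}W}-v\,\overline{\partial_{\bar v}W}$ is real. Its imaginary part is $-F$. That proof therefore has the unstated hypothesis $F\equiv0$, which fails for the Gross–Neveu model. We need less.

**Theorem 1.** *Let $W$ be admissible. Let $(u,v)$ be a solution of (1) with data $(u_0,v_0)$ and charge $Q=\|u_0\|_2^2+\|v_0\|_2^2$. Suppose that for some $K\ge0$, on the values taken by the solution,*

$$
|F|\le 2K|u|^2|v|^2. \tag{3}
$$

*Then for every $t\ge0$ and almost every $x$,*

$$
|u(t,x)|^2\le e^{KQ}|u_0(x-t)|^2,\qquad |v(t,x)|^2\le e^{KQ}|v_0(x+t)|^2. \tag{4}
$$

*Consequently, for every $A\ge0$,*

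$$
\int_{||x|-t|\ge A}(|u|^2+|v|^2)\,dx\le e^{KQ}\int_{|x|\ge A}(|u_0|^2+|v_0|^2)\,dx. \tag{5}
$$

Taking $A=t/2$ gives (2). More generally, the charge in $|x|\le t-A(t)$ tends to zero whenever $A(t)\to\infty$. Free waves show that this region is optimal.

Condition (3) holds for all solutions, with $K=2|\lambda|$, when

$$
W=W_0(|u|^2,|v|^2)+\lambda(\bar uv+u\bar v)^2
$$

and $W_0$ is a symmetric polynomial of any degree. Indeed, then $F=4\lambda\operatorname{Im}\big((\bar uv)^2\big)$. This class contains the Thirring, Gross–Neveu and Feshbach-resonance examples of [HMM].

Some hypothesis beyond admissibility is unavoidable, and excluding quadratic terms is not enough.

**Theorem 2.** *For each of the admissible potentials*

$$
W=2|u|^2|v|^2-(\bar uv+u\bar v),\qquad W=(\bar uv+u\bar v)\,|u|^2|v|^2(|u|^2+|v|^2),
$$

*equation (1) has a smooth solution in $C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$ for which (2) fails.*

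Thus the printed statement cannot be proved, and Theorem 1 is its corrected form. We do not claim that (3) is necessary for decay.

### 1.2. The other three theorems

Let $\alpha^1,\dots,\alpha^n,\beta$ be the Dirac matrices. They are Hermitian, anticommute, and square to the identity. Put $H=-i\alpha\cdot\nabla+m\beta$ with $m\in\mathbb R$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

The radial three-dimensional system of [HMM] is

$$
i\partial_t\phi_1=\Big(\partial_r+\frac2r\Big)\phi_2+m\phi_1-W_1,\qquad
i\partial_t\phi_2=-\partial_r\phi_1-m\phi_2+W_2, \tag{6}
$$

where $|W_1|+|W_2|\le C_0|\phi|^p$ and $p\ge3$. The associated spinor is

$$
\psi=\big(\phi_1e,\ i\phi_2\,(\sigma\cdot x/r)\,e\big),
$$

where $e=(1,0)^T$ and $\sigma$ is the vector of Pauli matrices.

**Theorem 3** (contains [HMM, Theorem 1.4]). *There is $\delta=\delta(m,C_0)>0$ with the following property. Let $\phi\in C^1(\mathbb R;L^2(\mathbb R^3))\cap C(\mathbb R;H^1(\mathbb R^3))$ be a radial solution of (6) with*

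$$
\sup_{t\ge0}\big(\|\phi(t)\|_{H^1}+\|\phi(t)\|_\infty\big)\le\delta.
$$

*Then $\|\langle x\rangle^{-1}\phi(t)\|_2\to0$ as $t\to\infty$. In particular, $\phi(t)\to0$ in $L^2$ on every ball. Moreover, $e^{itH}\psi(t)$ converges in $L^2$.*

Next consider, in any dimension and with $V$ real,

$$
i\psi_t=H\psi+V(x,\psi)\beta\psi. \tag{7}
$$

The notion of solution in $C(\mathbb R;L^2)$ is not specified in [HMM]. We allow any distributional solution with $V\psi\in L^1_{\rm loc}(\mathbb R;L^2_{\rm loc})$, and any limit of such solutions in $C_{\rm loc}(\mathbb R;L^2)$. We use only local conservation of charge, on which the proof in [HMM] also rests.

**Theorem 4** (contains [HMM, Theorem 1.5]). *If $\psi\in C(\mathbb R;L^2(\mathbb R^n))$ solves (7), then for $t,A>0$,*

$$
\int_{|x|\ge t+A}|\psi(t)|^2\le\int_{|x|\ge A}|\psi(0)|^2.
$$

*In particular, the charge in $|x_j|\ge(1+b)t$ tends to zero for every $j$ and every $b>0$.*

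Finally, the hypotheses of the odd-data theorem admit only the zero solution.

**Theorem 5** (contains [HMM, Theorem 1.3]). *Let $W_1,W_2$ be odd polynomials in $\psi,\bar\psi$. Let $\psi\in C^1(\mathbb R;L^2(\mathbb R))\cap C(\mathbb R;H^1(\mathbb R))$ solve*

$$
i\partial_t\psi_1=\partial_x\psi_2+m\psi_1-W_1,\qquad i\partial_t\psi_2=-\partial_x\psi_1-m\psi_2+W_2.
$$

*If $\psi(0)$ and $\partial_t\psi(0)$ are odd in $x$, then $\psi\equiv0$.*

### 1.3. Earlier work and what is new

**The massless theorem.** The argument in [HMM] uses two virial identities, a time-dependent scale, an integrated estimate, decay along a sequence of times, and an upgrade to all times.

Sharper results were known for special potentials. Pointwise bounds from charge conservation go back to Delgado [D]. For $W=c|u|^2|v|^2+\lambda(\bar uv+u\bar v)^2$:

- Zhang [Z] proved local decay for small charge.
- Huh [H] proved a bound of the form (4).
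- Zhang and Zhao [ZZ] used that bound to prove scattering for large data.

This is the simplest earlier route that we know. It integrates the charge identity over characteristic triangles, applies Gronwall's inequality along their sides, and reaches nonsmooth solutions by approximation.

Our proof streamlines the Delgado–Huh idea. With the cumulative charge as integrating factor, (4) follows from the product rule. This works directly at the stated regularity, so it needs no well-posedness theory and no restriction on the degree of $W_0$.

**The radial theorem.** The argument in [HMM, §7] combines four virial functionals and estimates derivatives of the nonlinearity. The same scheme is used in two dimensions in [HMM2]. In three dimensions it passes through a bound on $\iint|\phi|^2r^{-3/2}(1+r)^{-1}\,dr\,dt$. That integral diverges for a continuous solution that is nonzero at $r=0$, so an independent proof is useful.

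We instead treat the nonlinearity as a potential of size $\delta^2\langle x\rangle^{-2}$ and absorb it by Kato's smoothing method [K]. The linear estimate is known; see D'Ancona and Fanelli [DF]. We prove it in full, using ideas of Kato and Yajima [K, KY] and Agmon [A]. The only tools are Hardy's inequality and Plancherel's theorem. For cubic models, small-data global theory is available by much harder methods [MNNO, BH], which we do not use.

**What is new.** To our knowledge, the new contributions are the corrected Theorem 1 in this generality with its direct proof, the degree-eight counterexample, the short proof of Theorem 3, and the observation in Theorem 5. Theorem 4 is the classical finite-propagation argument.

Sections 2–4 contain all the decay proofs. Section 5 is needed only for Theorem 2.

## 2. Proof of Theorem 1

Put $D_\pm=\partial_t\pm\partial_x$ and

$$
M(t,x)=\int_{-\infty}^x(|u|^2+|v|^2)(t,x')\,dx'.
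$$

Differentiating $W(e^{i\theta}u,e^{i\theta}v)=W(u,v)$ in $\theta$ gives $\operatorname{Im}(\bar u\,\partial_{\bar u}W+\bar v\,\partial_{\bar v}W)=0$. Hence (1) yields

$$
D_+|u|^2=F,\qquad D_-|v|^2=-F.
$$

Add these and integrate in $x$. The total charge is constant and $M_t=|v|^2-|u|^2$. So

$$
0\le M\le Q,\qquad D_+M=2|v|^2,\qquad D_-M=-2|u|^2.
$$

By (3),

$$
\begin{aligned}
D_+\big(e^{-KM}|u|^2\big)&=e^{-KM}\big(F-2K|u|^2|v|^2\big)\le0,\\
D_-\big(e^{KM}|v|^2\big)&=e^{KM}\big(-F-2K|u|^2|v|^2\big)\le0.
\end{aligned}
$$

These two quantities are thus nonincreasing along their characteristics, which gives (4). Since $|x\mp t|\ge\big||x|-t\big|$, integrating (4) gives (5).

*The stated regularity suffices for this computation.* By (1), $u_x$ and $v_x$ are locally integrable. So for almost every $t$, both $u$ and $v$ are locally absolutely continuous in $x$, and the product rules hold almost everywhere. At such times $|v|^2-|u|^2$ is integrable and has the integrable derivative $\partial_t(|u|^2+|v|^2)$, so it vanishes at $\pm\infty$.

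Finally, $G=e^{-KM}|u|^2$ lies in $C^1(\mathbb R;L^1)$. For each test function $\chi\ge0$ and almost every $t$,

$$
\frac d{dt}\int G\,\chi(x-t)\,dx=\int(D_+G)\,\chi(x-t)\,dx\le0.
$$

Hence $G(t,x)\le G(0,x-t)$ for almost every $x$. The same argument applies to $v$. ∎

**Remark.** Theorem 1 also covers all bounded solutions whenever $\partial_{\bar u}W(0,v)\equiv0$, for example for higher-order Gross–Neveu potentials. In that case, by reality and symmetry, no monomial of $W$ has degree one in $(u,\bar u)$ or in $(v,\bar v)$. Monomials of degree zero in either pair do not contribute to $F$. So (3) holds on bounded sets.

## 3. Proof of Theorem 3

On $\mathbb R^3$ write $\|f\|_\pm=\|\langle x\rangle^{\pm1}f\|_2$. The operator $H$ is self-adjoint with domain the Sobolev space $H^1$, and its square is $-\Delta+m^2$.

**Lemma 6.** *There is $L=L(m)$ such that $\|(H-z)^{-1}f\|_-\le L\|f\|_+$ for all nonreal $z$.*

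*Proof.* Write $z^2-m^2=k^2$ with $\operatorname{Im}k>0$, and let $w=(-\Delta-k^2)^{-1}f$. Then $(H-z)^{-1}f=(H+z)w$ and $|z|\le|k|+|m|$. It therefore suffices to bound $w$, $\nabla w$ and $kw$.

*The bound on $w$.* The kernel $e^{ik|x|}/(4\pi|x|)$ gives $|w|\le(-\Delta)^{-1}|f|$. Hardy's inequality $\||x|^{-1}g\|_2\le2\|\nabla g\|_2$ says that $S=|x|^{-1}(-\Delta)^{-1/2}$ has norm at most $2$. So $SS^*=|x|^{-1}(-\Delta)^{-1}|x|^{-1}$ has norm at most $4$, and $\|w\|_-\le4\|f\|_+$.

*The bound on $\nabla w$.* Take the Fourier transform in $(x_2,x_3)$, with dual variable $\xi$. Then $\hat w$ is the convolution in $x_1$ of $\hat f$ with $\frac i{2\kappa}e^{i\kappa|x_1|}$, where $\kappa^2=k^2-|\xi|^2$ and $\operatorname{Im}\kappa>0$. The derivative of this kernel is bounded by $\frac12$. Hence

$$
|\partial_1\hat w(x_1,\xi)|^2\le\frac14\Big(\int|\hat f(s,\xi)|\,ds\Big)^2\le\frac\pi4\int(1+s^2)|\hat f(s,\xi)|^2\,ds.
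$$

Integrating against $(1+x_1^2)^{-1}dx_1\,d\xi$ gives $\|\partial_1w\|_-\le\frac\pi2\|f\|_+$. The same holds for $\partial_2w$ and $\partial_3w$.

*The bound on $kw$.* Pair $k^2w=-\Delta w-f$ with $\langle x\rangle^{-2}w$ and integrate by parts. Since $|\nabla\langle x\rangle^{-2}|\le\langle x\rangle^{-2}$,

$$
|k|^2\|w\|_-^2\le\|\nabla w\|_-^2+\big(\|\nabla w\|_-+\|f\|_-\big)\|w\|_-\le C\|f\|_+^2.\qquad∎
$$

Fix $T<\infty$ and put

$$
\|G\|_{X_\pm}^2=\int_0^T\|G(t)\|_\pm^2\,dt,\qquad \Gamma G(t)=\int_0^te^{-i(t-\tau)H}G(\tau)\,d\tau.
$$

**Lemma 7.** *For every $T$,*

$$
\|\Gamma G\|_{X_-}\le L\|G\|_{X_+},\qquad
\Big\|\int_0^Te^{itH}G\,dt\Big\|_2\le\sqrt{2L}\,\|G\|_{X_+},\qquad
\|e^{-itH}f\|_{X_-}\le\sqrt{2L}\,\|f\|_2.
$$

*Proof.* Extend $G$ by zero. For $\operatorname{Im}z=\varepsilon>0$,

$$
\int_0^\infty e^{izt}\,\Gamma G(t)\,dt=-i(H-z)^{-1}\int_0^\infty e^{izt}G(t)\,dt.
$$

Apply Lemma 6 and Plancherel's theorem in $\operatorname{Re}z$, and let $\varepsilon\to0$. This gives the first bound. The second follows from it, because

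$$
\Big\|\int_0^Te^{itH}G\,dt\Big\|_2^2=2\operatorname{Re}\int_0^T(\Gamma G,G)_{L^2}\,dt\le2L\|G\|_{X_+}^2.
$$

The third is the dual of the second. ∎

*Proof of Theorem 3.* In terms of the spinor, (6) reads

$$
i\psi_t=H\psi+\mathcal N,\qquad|\psi|=|\phi|,\qquad|\mathcal N|\le C_0|\psi|^p.
$$

Hardy's inequality gives $\|\psi\|_{H^1}\le C\|\phi\|_{H^1}$. We also have Strauss's radial bound [S]:

$$
r^2|\phi(r)|^2\le2\int_r^\infty|\phi|\,|\partial_s\phi|\,s^2\,ds\le\|\phi\|_{H^1}^2.
$$

Together with the $L^\infty$ bound, this gives $\langle x\rangle|\psi|\le\delta$. For $\delta\le1$ it follows that

$$
\|\mathcal N(t)\|_+\le C_0\delta^2\|\psi(t)\|_-.
$$

By Duhamel's formula $\psi=e^{-itH}\psi(0)-i\Gamma\mathcal N$ and Lemma 7,

$$
\|\psi\|_{X_-}\le\sqrt{2L}\,\|\psi(0)\|_2+LC_0\delta^2\|\psi\|_{X_-}.
$$

Choose $\delta$ so that $LC_0\delta^2\le\frac12$. The last term is finite, so we may absorb it and let $T\to\infty$:

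$$
\int_0^\infty\|\psi(t)\|_-^2\,dt\le8L\|\psi(0)\|_2^2.
$$

The integrand is Lipschitz in $t$, because $\psi$ and $\psi_t=-i(H\psi+\mathcal N)$ are bounded in $L^2$. An integrable Lipschitz function tends to zero. This proves the decay.

Finally, $\int_0^\infty\|\mathcal N\|_+^2\,dt<\infty$. The second bound of Lemma 7, applied to $\mathcal N\mathbf 1_{[T_1,T_2]}$, shows that $e^{itH}\psi(t)$ is Cauchy in $L^2$. ∎

## 4. Proofs of Theorems 4 and 5

*Proof of Theorem 4.* Put $J_j=\psi^\dagger\alpha^j\psi$. Since $V$ is real,

$$
\partial_t|\psi|^2+\operatorname{div}J=2\operatorname{Im}\big((m+V)\psi^\dagger\beta\psi\big)=0.
$$

When $V\psi\in L^1_{\rm loc}(\mathbb R;L^2_{\rm loc})$, this is justified by mollifying (7) in $x$, since all the products converge in $L^1_{\rm loc}$. The identity $\partial_t|\psi|^2+\operatorname{div}J=0$ then passes to limits in $C_{\rm loc}(\mathbb R;L^2)$.

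For a unit vector $\omega$ we have $(\alpha\cdot\omega)^2=I$, so $|J\cdot\omega|\le|\psi|^2$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,A]$ and to $1$ on $[A+\varepsilon,\infty)$. For $t\ge0$,

$$
\frac d{dt}\int\chi(|x|-t)|\psi|^2=\int\chi'(|x|-t)\Big(J\cdot\frac x{|x|}-|\psi|^2\Big)\le0.
$$

The noncompact weight is allowed because $|\psi|^2$ and $J$ lie in $C(\mathbb R;L^1)$. Integrate in time and let $\varepsilon\to0$. For the last assertion, take $A=bt$. ∎

*Proof of Theorem 5.* At $t=0$ the equations express $\partial_x\psi_1$ and $\partial_x\psi_2$ as sums of odd functions. They are also even, being derivatives of odd functions. So they vanish, and $\psi(0)=0$.

On a bounded time interval $\psi$ is bounded, since $H^1(\mathbb R)\subset L^\infty$. Hence $|W_j|\le C|\psi|$ there. The linear part is symmetric, so $\big|\frac d{dt}\|\psi\|_2^2\big|\le C\|\psi\|_2^2$. Gronwall's inequality gives $\psi\equiv0$. ∎

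## 5. The counterexamples: proof of Theorem 2

### 5.1. A mass term inside $W$

The first potential turns (1) into the massive Thirring model, which has a well-known static soliton. Let $E=\cosh x+i\sinh x$. Then $E'=i\bar E$ and $E^2+\bar E^2=2$. So $U=1/E$ satisfies

$$
iU'+\bar U=\frac{\bar E^2+E^2}{E^2\bar E}=2|U|^2U.
$$

Thus $(u,v)=(U,\bar U)$ is a stationary, exponentially localized solution, and (2) fails.

### 5.2. The potential of degree eight

We construct a pulse that hands almost all its charge to a tiny pulse moving the other way. That pulse does the same in turn, and so on. The charge then crosses the origin infinitely often.

Take $u$ real and $v=iw$ with $w$ real, so that $\bar uv+u\bar v=0$. In the coordinates $s=(t+x)/2$ and $y=(t-x)/2$, equation (1) becomes

$$
u_s=u^2w^3(u^2+w^2),\qquad w_y=-u^3w^2(u^2+w^2). \tag{8}
$$

Each unknown keeps its zeros and its sign along its characteristics. Let $I$ and $J$ be compact intervals. A $u$-pulse supported in $y\in J$ and a $w$-pulse supported in $s\in I$ therefore keep these supports, and they interact only in the rectangle $I\times J$.

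Suppose each pulse has one sign. If the signs agree, then $(a,b)=(|u|,|w|)$ solves

$$
a_s=a^2b^3(a^2+b^2),\qquad b_y=-a^3b^2(a^2+b^2). \tag{9}
$$

If the signs differ, then $(a,b)=(|w|,|u|)$ solves (9) with $s$ and $y$ exchanged. In both cases $a$ gains charge from $b$.

**Lemma 8 (one collision).** *Let $a_0(y),b_0(s)\ge0$ be smooth incoming profiles supported in $J$ and $I$, with $a_0\not\equiv0$. The solution of (9) is smooth on all of $I\times J$. Its outgoing profiles $a_1,b_1$ satisfy*

$$
\int a_1^2+\int b_1^2=\int a_0^2+\int b_0^2,\qquad
\int b_1^5\le\frac1{\max a_0},\qquad
\max b_1^3\le\frac1{\int a_0^3}. \tag{10}
$$

*Proof.* Iteration along characteristics gives a local smooth solution, which continues as long as it stays bounded. We have $0\le b\le b_0$ and $a\ge a_0$. It remains to bound $a$ from above. Constants in this step may depend on the data.

Write $a_s=f(a,b)$. Then $f_b\ge0$, $b_y\le0$ and $0\le af_a\le4f$. Where $a_0>0$, we get $(a_y)_s\le f_a\,a_y$ and $f_a\le4(\log a)_s$. Therefore

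$$
a_y\le\|a_0'\|_\infty\,(a/a_0)^4.
$$

Since $a_s\le C(a^2+a^4)$, there is $c>0$ such that $a\le2a_0$ wherever $a_0\le c$. Thus $a/a_0\le2+a/c$, and

$$
a_y\le C(1+a^5).
$$

This also holds where $a_0=0$, because there $a=a_y=0$.

Where $b>0$, we have $(1/b)_y\ge a^5$. Integrating in $y$ gives $a\le C(1+1/b)$, so $ab\le C$. Hence

$$
a_s=(ab)^3a+(ab)^2b^3\le C(1+a),
$$

and $a$ is bounded.

The three statements in (10) follow by integrating, respectively,

$$
(a^2)_s+(b^2)_y=0,\qquad-(1/a)_s\ge b^5\ge b_1^5,\qquad(b^{-3})_y\ge3a^3\ge a_0^3.\qquad∎
$$

**The data.** Fix $0\le\chi\in C_c^\infty(0,1)$ with $\max\chi=1$. From now on, constants depend only on $\chi$. For small $\eta>0$ and $n\ge0$, put

$$
\varepsilon_n=\eta^{n+3},\qquad I_n=[n,n+\varepsilon_n].
$$

Choose a smooth $g_0\ge0$ supported in $I_0$ with $\int g_0^2=1$. For $n\ge1$ put

$$
g_n(\xi)=\varepsilon_n\,\chi\big((\xi-n)/\varepsilon_n\big).
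$$

Let $\nu_0,\nu_1,\dots$ be the signs $+,-,-,+$, repeated with period four. For $t\le0$ set

$$
u=\sum_{n\text{ even}}\nu_ng_n(y),\qquad w=\sum_{n\text{ odd}}\nu_ng_n(s).
$$

The supports are disjoint for $t\le0$, so this solves (8) there. The data lie in $H^1$, because $\|g_n\|_{H^1}^2\le C\varepsilon_n$ for $n\ge1$.

Pulses $j$ and $k$ of opposite parity collide once, during the time interval $I_j+I_k\subset[j+k,j+k+1)$. Each pulse thus meets those of the other parity one at a time, in increasing order of index. Only finitely many collisions occur before any given time. By Lemma 8, the solution is global and smooth, and it lies in $C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$.

The signs are chosen so that pulse $j+1$ gains from pulse $j$. Let $p_j$ be the modulus of pulse $j$. Let $r_j$ be its profile on leaving the collision with pulse $j+1$.

**The other collisions are negligible.** We claim that, for small $\eta$:

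- **(S)** For $k\ge1$, we have $g_k/2\le p_k\le2g_k$ until pulse $k$ meets pulse $k-1$.
- **(R)** For $j\ge0$, we have $p_j\le2r_j$ after pulse $j$ has met pulse $j+1$.

Suppose both hold up to some time. By (S) and (10), every $r_j$ produced by then satisfies

$$
\int r_j^5\le\frac2{\varepsilon_{j+1}},\qquad\max r_j^3\le\frac C{\varepsilon_{j+1}^4}. \tag{11}
$$

The only collisions that affect (S) or (R) are those between pulses $j$ and $k\ge j+3$. During such a collision, (R) applies to pulse $j$ and (S) applies to pulse $k$.

By (8) and (11), along a characteristic where $p_j>0$, this collision changes $\log p_j$ by at most

$$
\int_{I_k}\big(p_j^3p_k^3+p_jp_k^5\big)\le C\Big(\frac{\varepsilon_k}{\varepsilon_{j+1}}\Big)^4.
$$

Likewise, it changes $\log p_k$ by at most

$$
\int_{I_j}\big(p_k^3p_j^3+p_kp_j^5\big)\le C\varepsilon_k\int_{I_j}(1+r_j^5)\le C\frac{\varepsilon_k}{\varepsilon_{j+1}}.
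$$

The same bounds hold for a collision still in progress. Both are at most $C\eta^{k-j-1}$. Summing over $k$ for fixed $j$, or over $j$ for fixed $k$, gives at most $C\eta^2$.

For small $\eta$ this is less than $\log\frac32$. So (S) and (R) hold with $2$ replaced by $\frac32$. The logarithmic derivatives along characteristics are bounded on bounded time intervals, so a continuity argument proves the claim for all time.

**The charge returns.** By Hölder's inequality and (11), after decreasing $\eta$ if necessary,

$$
\sum_{j\ge0}\int r_j^2\le\sum_{j\ge0}\Big(\frac2{\varepsilon_{j+1}}\Big)^{2/5}\varepsilon_j^{3/5}=\sum_{j\ge0}(4\eta^{j+1})^{1/5}\le\frac12.
$$

At time $2n$, pulse $n$ has met pulse $n-1$ (if $n\ge1$), and its next collision is with pulse $n+1$. Let $q_n=\int_{I_n}p_n^2$ at that time. Then $q_0=1$, and (10) gives $q_{n+1}\ge q_n-\int r_n^2$. Hence $q_n\ge\frac12$ for all $n$.

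At time $2n$, pulse $n$ lies in $|x|\le2\varepsilon_n$. At fixed time $|dx|=2|ds|=2|dy|$, so

$$
\int_{-1}^1(|u|^2+|v|^2)(2n,x)\,dx\ge2q_n\ge1\qquad\text{for every }n\ge0.
$$

Thus (2) fails. ∎
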